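# The Multichannel Kondo Model With Many Channels At Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-impurity multichannel Kondo model is solved for a large number of channels $k$, at fixed impurity spin $S$ and fixed antiferromagnetic exchange $J$ of any size. The known $1/k$ expansion requires $k(\rho J)^2\ll1$ and excludes this limit. Combining a loop expansion with the differential-equation form of the Bethe ansatz free energy, we obtain: i) a crossover temperature $T_*$, exponentially small in $k$, together with its prefactor; ii) the universal partition function near $T_*$, which sums all orders in $k(\rho J)^2$ and also solves a spin coupled isotropically to three Ohmic baths; iii) the $J$ dependence of the amplitudes of the non-Fermi liquid power laws.

## I. Introduction

An impurity spin $S$ coupled antiferromagnetically to $k>2S$ identical bands flows to a non-Fermi liquid fixed point [1]. Its thermodynamics and exponents are known from the Bethe ansatz [2] and conformal field theory [3]. Gan [4] studied it perturbatively for $k\gg1$. With $g=\rho J$, he obtained

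$$\beta(g)=-g^2+\tfrac k2g^3+\tfrac k2(1+\ln2)g^4-\tfrac{k^2}4g^5 \tag{1}$$

and used it to find the thermodynamics and response functions near $g^*\simeq2/k$.

The parameter of that expansion is $\alpha=kg^2$, so $J$ must vanish as $k$ grows. The same restriction applies to the later work of Ref. [5]. The Bethe ansatz does not directly fill the gap, since it describes the scaling limit of a weak bare coupling. A semiclassical theory at finite phase shift exists when $S$ grows in proportion to $k$ [6–8], and Krishnan and Metlitski [8] give its thermodynamics and transport at leading order. Here we treat fixed $S$, including $S=1/2$, at fixed $J$.

The picture is as follows. Below the band width $D$, the impurity and the polarization of the $k$ bands lock into a classical moment of order $k$. Electrons scatter from it with phase shifts $\pm\psi/2$, starting from

$$\psi_0=2\arctan(\pi gS/2).$$

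On cooling, $\psi$ decreases slowly. At $T_*$ it has fallen to order $k^{-1/2}$ and the moment becomes quantum mechanical. Only below $T_*$ does (1) apply.

To state the results, define

$$w(\psi)=\sin^2\psi+i(\psi-\sin\psi\cos\psi),\qquad F(\psi)=\tfrac12\Big[1-\psi\cot\psi+\ln\frac{\psi}{\sin\psi}\Big]. \tag{2}$$

As $k\to\infty$, with $w=w(\psi_0)$,

$$\boxed{\,T_*\simeq\sqrt{\frac k2}\;\frac{\Lambda|w|}{\pi\psi_0}\,\exp\Big[-kF(\psi_0)+(\pi S-\arg w)\Big(\frac1{\psi_0}-\cot\psi_0\Big)\Big]\,} \tag{3}$$

and the relative error tends to zero. The energy $\Lambda$ is independent of $k$ and is given by the band integral (11).

Near $T_*$, in a field $h$, put $\kappa=T_*/T$ and $\mu=\sqrt{k/2}\,h/2\pi T$. The impurity partition function tends to

$$\boxed{\,Z=-\frac{d}{dy}|\Phi(y)|^2\Big|_{y=0},\qquad \Phi''=\big[(-1)^{2S}\kappa^2e^{y^2}+\mu^2\big]\Phi\,} \tag{4}$$

where $\Phi$ is fixed by

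$$\Phi\simeq(2\kappa e^{i\pi S})^{-1/2}e^{-y^2/4}\exp\Big(-\kappa e^{i\pi S}\int_0^ye^{t^2/2}dt\Big) \tag{5}$$

as $\mathrm{Re}\,y\to+\infty$ along $\mathrm{Im}\,y^2=-2\pi S$. The case $S=0$ is the equation proposed by Lukyanov and Zamolodchikov for the $O(3)$ spherical brane [9]. They later left open the extension to nonzero flux [10], which is the case $S>0$.

The derivations are asymptotic expansions with the usual renormalization group (RG) reasoning, not mathematical proofs. They use one exact input, the representation of the Bethe ansatz free energy stated in section V.

Sections II–IV contain the loop expansion and the RG flow. Equations (3) and (4) are derived in sections V and VI. Sections VII–IX give the observables, and section X is a discussion. Two appendices contain a technical identity and a check at strong coupling.

## II. Holstein–Primakoff Technique

The Hamiltonian is

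$$H=\sum_{q\sigma\lambda}\epsilon_qc^\dagger_{q\sigma\lambda}c_{q\sigma\lambda}+J\,\vec S\cdot\vec s-h\,(S^z+S_e^z). \tag{6}$$

Here $\lambda=1,\dots,k$, the operator $\vec s$ is the electron spin at the impurity site, and $\vec S_e$ is the total electron spin. The field of Ref. [4] is $h/2$.

The density of states per spin and channel is normalized to one and has half width $D$. It is even in energy, and smooth at the Fermi level, where it equals $\rho$. The flat band of Ref. [4] is an example. The free local Green function obeys $G_0(\pm i0)=\mp i\pi\rho$.

$Z$ denotes the ratio of the partition functions with and without the impurity. We drop factors $e^{-E/T}$ in which $E$ is independent of $T$ and $h$.

Since $\vec s$ is a sum over $k$ channels, mean field theory is exact at $k=\infty$. For $h>0$ the minimum has $S^z=-S$. With $v=JS/2$ and $L=1/G_0$, the local electron propagators are

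$$G_\sigma(i\omega)=[L(i\omega+\sigma h/2)+\sigma v]^{-1},\qquad\sigma=\pm .$$

The phase shifts are $\sigma\psi_0/2$, because $\tan(\psi_0/2)=\pi\rho v$. The Friedel sum rule then gives

$$\ln Z_0=\frac hT\Big(\frac{k\psi_0}{2\pi}-S\Big). \tag{7}$$

Corrections are of order $k(T^2+h^2)/DT$. From now on we take $h/T$ bounded and $T\ll D/k$, unless stated otherwise.

For the fluctuations write $S^z=-S+b^\dagger b$ and $S^+=\sqrt{2S}\,b^\dagger[1+O(b^\dagger b)]$. The small parameter is not $1/S$. A spin flip costs an energy $kJm$, where $m$ is the local polarization per channel, so $\langle b^\dagger b\rangle=O(1/k)$ even for $S=1/2$. An electron loop carries a factor $k$ and a $b$ line a factor $1/k$. The expansion in $b$ loops is therefore an expansion in $1/k$.

Integrating out the electrons gives the Gaussian action $\sum_\nu\bar b_\nu K(\nu)b_\nu$, with

$$K(\nu)=-i\nu-h+kJ\,[m-v\chi(\nu)], \tag{8}$$

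$$m=\frac T2\sum_\omega(G_+-G_-),\qquad\chi(\nu)=-T\sum_\omega G_+(i\omega+i\nu)G_-(i\omega).$$

## III. Free Energy

Let $\Delta L=L(i\omega+i\nu+h/2)-L(i\omega-h/2)$. Then

$$G_-(i\omega)-G_+(i\omega+i\nu)=(2v+\Delta L)\,G_+(i\omega+i\nu)G_-(i\omega).$$

Summing over $\omega$ gives

$$m-v\chi(\nu)=-\frac T2\sum_\omega\Delta L\;G_+(i\omega+i\nu)G_-(i\omega).$$

For $0\le\nu\ll D$ the sum has two parts.

- For $-\nu<\omega<0$ we have $\Delta L=2i/\pi\rho$ and $G_+G_-=(\pi\rho)^2\cos^2(\psi_0/2)e^{i\psi_0}$. These $\nu/2\pi T$ terms give $-i\nu\sin\psi_0\,e^{i\psi_0}/4\pi v$.
- Elsewhere $\Delta L=(h+i\nu)L'$ and $G_+G_-=1/(L^2-v^2)$. The sum becomes an integral over imaginary $L$ with $|L|>1/\pi\rho$, and gives $(h+i\nu)\psi_0/4\pi v$.

Hence

$$4\pi v\,[m-v\chi(\nu)]=\psi_0h+w\nu . \tag{9}$$

For $\nu<0$ one takes the complex conjugate.

Now divide $K$ by the free boson kernel $kJm-h-i\nu$, whose partition function is one up to exponentially small terms. The one-loop contribution is

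$$\ln Z_1=-\sum_n\ln R(\nu_n),\qquad R=1-v\chi/m,\qquad\nu_n=2\pi nT .$$

This form of $R$ fails only for $|\nu|\sim kJ$. There $v\chi/m\simeq2v/i\nu$ is independent of $T$ and $h$, so only $E$ is affected.

We need $r(\nu)=\partial_h\ln R$ at $T=h=0$. By (9), $r\simeq\psi_0/w\nu$ at small $\nu$. Define

$$a(\psi)=\mathrm{Re}\frac\psi w=\frac{\psi\sin^2\psi}{|w|^2}=\frac1{2F'(\psi)}.$$

Appendix A shows that, as $\varepsilon\to0$,

$$\int_\varepsilon^\infty\mathrm{Re}\,r\,d\nu=a\ln\frac\Lambda\varepsilon-\arg w, \tag{10}$$

where $a=a(\psi_0)$ and

$$\ln\Lambda=\lim_{\varepsilon\to0}\Big\{\ln\varepsilon+\frac{\rho\cos^2(\psi_0/2)}{2a}\int_\varepsilon^\infty d\nu\;\mathrm{Re}\Big[\frac{1-2vG(i\nu)}{m-v\chi(\nu)}-\frac1m\Big]\Big\}. \tag{11}$$

All quantities in (11) are taken at $T=h=0$:

$$G=\frac1{L+v},\qquad\chi(\nu)=\int\frac{d\omega}{2\pi}\,G(i\omega+i\nu)G(-i\omega),\qquad m=v\chi(0).$$

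The sum over $n$ has three pieces. Put $c=|w|/4\pi vm$, $p=h/2\pi T$ and $\xi=p\psi_0/w$.

1. The term $n=0$ gives $-\ln(\psi_0h/4\pi vm)$.
2. At $h=0$, $|R|\simeq c|\nu|$ near the origin. By Stirling's formula, the terms $n\ne0$ give $\ln(cT)$ plus a contribution to $E$.
3. The field changes $\ln R(\nu_n)$, for $n\ge1$, by $[\ln(1+\xi/n)-\xi/n]+h\,r(\nu_n)$. The bracket sums to $-\ln\Gamma(1+\xi)-\gamma_E\xi$. The real part of the last term sums to $p\,[\int_{2\pi T}^\infty\mathrm{Re}\,r\,d\nu+a\gamma_E]$. Euler's constant cancels because $\mathrm{Re}\,\xi=pa$.

Adding (7), we obtain

$$Z=\frac{|w|}{2\pi p\psi_0}\,|\Gamma(1+\xi)|^2\exp\Big\{2p\Big[\frac{k\psi_0}2-\pi S+\arg w-a\ln\frac\Lambda{2\pi T}\Big]\Big\}. \tag{12}$$

We shall use this at $T=D/k^2$. There both the power corrections and the higher loops, which are $1/k$ times powers of $\ln k$, vanish as $k\to\infty$.

## IV. Renormalization Group Equation and Solution

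The logarithm in (12) renormalizes the moment $k\psi/2\pi$. Thus

$$\frac{d\psi}{d\ln T}=\frac{2a(\psi)}k,\qquad kF(\psi)\simeq kF(\psi_0)-\ln\frac DT . \tag{13}$$

This flow has the form found for $S\propto k$ in Refs. [7,8]. For small $\psi$ we have $F\simeq\psi^2/4$, and by (9) the loop parameter is $1/k\psi^2$. The expansion therefore fails when $\ln(D/T)\simeq kF(\psi_0)$.

To go further we identify the RG trajectory. At $k=\infty$ the low energy theory consists of a unit vector $\vec n=-\vec S/S$ and free electrons with scattering matrix $e^{i\psi\vec\sigma\cdot\vec n}$. Spin, channel and particle-hole symmetry allow two marginal terms: a change of $\psi$, and a Berry phase for $\vec n$. The Berry phase is quantized and does not flow. All other allowed operators have dimension at least two and decay as powers of $T/D$. Models with the same Berry phase therefore merge into one trajectory.

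By (8) and (9), the kernel is

$$SK=\Big(\frac{k\psi}{2\pi}-S\Big)h+\frac k{2\pi}|\nu|\sin^2\psi+i\nu\Big[\frac k{2\pi}(\psi-\sin\psi\cos\psi)-S\Big]. \tag{14}$$

Consider now a spin $S'$ of order $k$ with angle $\psi'$, whose net moment points along the spin itself. Its kernel is (14) with $(S,\psi,h,\nu)\to(S',\psi',-h,-\nu)$. The two expressions coincide precisely when

$$\psi'=\pi-\psi,\qquad S'=k/2-S. \tag{15}$$

The two scattering matrices then differ only by an overall sign, which does not affect the spin sector.

In its scaling limit the spin $S'$ model starts from $\psi'=0$ and runs through the whole range of $\psi$. Our model at any $J$ therefore joins the trajectory of this integrable model. For $J\to\infty$ this is the strong coupling picture of Ref. [1]. It remains to determine the scale.

## V. Crossover Temperature

We use the following form of the partition function of the integrable spin $S'$ model. Let $n=2S'+1$ and $\kappa=T_*/T$, where $T_*$ is for now a name for the Kondo scale of that model. For $\mathrm{Im}\,x\ge0$ put

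$$u(x)=\ln\big(\kappa\sqrt{2/k}\big)+x+\frac k2+\frac k2\ln\frac{2x}k-\frac{i\pi n}2 .$$

The function $e^{2u}$ is entire and real on the real axis. Let $\Psi$ be the solution of

$$\Psi''=(e^{2u}-p^2)\Psi,\qquad\Psi\simeq(2e^u)^{-1/2}\exp\Big(-\int_{-k/2}^xe^udx'\Big), \tag{16}$$

where the asymptotic form holds for $\mathrm{Re}\,x\to+\infty$ along $\mathrm{Im}\,u=0$. With $\bar\Psi(x)=\Psi(x^*)^*$,

$$Z=i(\Psi\bar\Psi'-\Psi'\bar\Psi). \tag{17}$$

This is the representation of Gaiotto, Lee, Vicedo and Wu [11], after a shift of $x$ and a rescaling of $\kappa$. An anisotropic version is due to Lukyanov [12]. The lower limit in (16) affects only $E$.

These Wronskians obey the fusion relations behind the thermodynamic Bethe ansatz, and they were checked against perturbation theory in Ref. [11]. The representation is not a mathematical theorem. The comparison with (12) below is a further check.

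Take $\kappa\ll1$. Put $\varphi=u'$, and let $x_+$ solve $u=\ln2\varphi$. Near $x_+$ the function $u$ is linear up to terms of order $1/k$, so

$$\Psi=(\pi\varphi)^{-1/2}K_\xi\big(2e^{\varphi(x-x_+)}\big),\qquad\xi=-ip/\varphi,$$

where $K_\xi$ is the Bessel function and $\varphi=\varphi(x_+)$. On the steepest descent path from $x_+$ to $x_+^*$ the term $e^{2u}$ is negligible. The small argument expansion gives there

$$\Psi=(4\pi\varphi)^{-1/2}\big[\Gamma(\xi)e^{ip(x-x_+)}+\Gamma(-\xi)e^{-ip(x-x_+)}\big].$$

Substituting in (17),

$$Z=\frac{|\varphi|}{2\pi p}\Big[|\Gamma(1+\xi)|^2e^{2p\,\mathrm{Im}\,x_+}-|\Gamma(1-\xi)|^2e^{-2p\,\mathrm{Im}\,x_+}\Big]. \tag{18}$$

The second term matters only for $p=O(1/k)$. When $u$ is exactly linear with unit slope, (18) is the free spin result $\sinh(n\pi p)/\sinh(\pi p)$.

The steepest descent path is $x(\psi)=\frac k2\psi(i-\cot\psi)$. On it, with $n=k+1-2S$,

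$$u=\ln\big(\kappa\sqrt{2/k}\big)+kF(\psi)+i\pi\big(S-\tfrac12\big),\qquad\varphi=\frac{w(\psi)}{i\psi}.$$

At $\psi=\psi_0$, the prefactor and the Gamma function in (18) are therefore exactly those of (12).

To locate $x_+$, linearize $u=\ln2\varphi$ about $x(\psi_0)$ and write $\psi_0/w=a-ia_1$:

$$\mathrm{Im}\,x_+=\frac{k\psi_0}2+a\Big[\ln\frac{2|w|}{\psi_0}-\ln\big(\kappa\sqrt{2/k}\big)-kF(\psi_0)\Big]+a_1(\arg w-\pi S). \tag{19}$$

The coefficient of $\ln T$ also agrees with (12). Only one constant remains, and we fix it by equating (19) to the square bracket in (12). From (2),

$$\frac{1-a_1}a=\frac1{\psi_0}-\cot\psi_0 .$$

Solving for $\kappa T$ gives (3). Appendix B checks the result independently at large $J$.

## VI. Crossover Function

For $\kappa$ of order one, the turning points approach the saddle $x=-k/2$. Put $x=-k/2+iy\sqrt{k/2}$. Then

$$e^u\,dx=\kappa\,e^{i\pi S}\exp\big[y^2/2+O(y^3/\sqrt k)\big]\,dy,$$

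and (16) becomes the equation in (4).

The boundary condition also converges. The ratio of $\Psi$ to its WKB form obeys a Volterra equation whose kernel, the WKB error term, decays as $e^{-\mathrm{Re}\,u}$ uniformly in $k$. Hence $\Psi\to(i\sqrt{k/2})^{1/2}\Phi$, with $\Phi$ as in (5).

Complex conjugation of $x$ acts as $y\to-y^*$. So (17) becomes the Wronskian in $y$ of $\Phi(y)$ and $\Phi(-y^*)^*$. At $y=0$ this is (4). The corrections are of order $k^{-1/2}$.

For $S=1/2$ the equation reads $\Phi''+(\kappa^2e^{y^2}-\mu^2)\Phi=0$. The function $\Phi$ is a single travelling wave at $+\infty$, and $\Phi(-y)^*$ is the wave running the same way at $-\infty$. Their Wronskian picks out the reflected wave:

$$Z_{S=1/2}=|\mathsf r/\mathsf t|. \tag{20}$$

Here $\mathsf r$ and $\mathsf t$ are the reflection and transmission amplitudes for the potential $-\kappa^2e^{y^2}$ at energy $-\mu^2$.

The crossover function has a second meaning. Let $k\to\infty$ at fixed $\alpha=kg^2$. An electron loop with $j$ legs carries $kg^j$, which vanishes for $j>2$. What remains is a spin coupled isotropically to three Ohmic Gaussian baths, each with correlator $\alpha/2\tau^2$. The uniform field acts on the spin as a local field of magnitude $\sqrt{k\alpha}\,h/2$.

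This Bose–Kondo model has been studied at low orders, at large $S$, and numerically [13]. For $\alpha\gg1$, (4) is its complete scaling function for every $S$. Expanding (3) at small $\psi_0$ gives its scale,

$$T_*\simeq\Lambda_0\,S\sqrt{\alpha/2}\;e^{-\pi^2S^2\alpha/4},$$

where $\Lambda_0$ is the $J\to0$ limit of (11).

## VII. Specific Heat and Entropy

**Above $T_*$.** For $T_*\ll T\ll D/k$, define $\psi(T)$ by $kF(\psi)=\ln(T/T_*)$. At small fields (18) gives

$$Z=\frac{k|w|}\pi\,\frac{\sinh(Mh/T)}{Mh/T},\qquad M=\frac{k\psi}{2\pi}.$$

Using $d\ln|w|/d\psi=2a$ and (13), we obtain

$$S_{\rm imp}=\ln\frac{k|w(\psi)|}\pi,\qquad C_{\rm imp}=\frac{4a(\psi)^2}k,\qquad T\chi_{\rm imp}=\frac{M^2}3. \tag{21}$$

A spin 1/2 thus carries an entropy $\ln k+O(1)$. On approaching $T_*$, the entropy falls to $\ln[(4/\pi)\ln(T/T_*)]$.

**Leaving the crossover.** For $\kappa\gg1$, put

$$y=-it,\qquad z=\kappa\int_t^\infty e^{-t'^2/2}dt',\qquad X=\ln z .$$

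The exponent in (5) becomes $i\kappa e^{i\pi S}\sqrt{\pi/2}-e^{i\pi(S+1/2)}z$. With $\Phi=|t_X|^{1/2}f$, the equation becomes

$$f_{XX}=\big[(-1)^{2S+1}e^{2X}-q^2\big]f,\qquad q^2=\mu^2t_X^2+\tfrac12\{t,X\},$$

where $\{t,X\}$ is the Schwarzian derivative.

At large $t$ we have $\ln\kappa-X=t^2/2+\ln t+O(t^{-2})$. Define $\alpha_R=2/t^2$ at $X=0$. Then

$$q^2\simeq\frac{\mu^2\alpha_R}2+\frac{3\alpha_R^2}{16},\qquad\frac1{\alpha_R}=\ln\kappa-\tfrac12\ln\ln\kappa+O(1). \tag{22}$$

The variation of $q^2$ with $X$ is smaller by a factor $\alpha_R$. At constant $q$ the equation is the free spin case of (16), with $n=2S+1$. Hence

$$Z\simeq e^{-\sqrt{2\pi}\,\kappa\sin\pi S}\;\frac{\sinh[(2S+1)\pi q]}{\sinh\pi q}. \tag{23}$$

The first factor is a ground state energy. The rest can be compared with Gan's diagrams by setting $\alpha_R=kg_R^2$.

- At $h=0$, (23) gives $S_{\rm imp}=\ln(2S+1)+\pi^2S(S+1)\alpha_R^2/8$. For $S=1/2$ the correction is $3\pi^2k^2g_R^4/32$, which is his $k^2g^4$ term.
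- Equation (22) gives $d\alpha_R/d\ln T=\alpha_R^2-\alpha_R^3/2$. These are the $kg^3$ and $k^2g^5$ terms of (1).
- The field enters as for a free spin with moment reduced by the factor $kg_R/2$. This is his factor $|1-kg/2|$ for $kg\gg1$.

All three agree, with no adjustable constant.

**Below $T_*$.** Now $\alpha_R\ll1$ and (1) applies. We integrate its first two terms and fix the constant from (22):

$$\ln\frac T{T_*}=\frac1{g_R}+\frac k2\ln\Big(1-\frac2{kg_R}\Big).$$

The neglected terms shift the constant by $O(\ln k)$. Near the fixed point this gives $kg_R/2-1=e^{-1}(T/T_*)^\Delta$, where $\Delta\simeq2/k$ has the exact value $2/(k+2)$ [3].

Since $\ln(D/T_*)=kF(\psi_0)+O(\ln k)$,

$$\frac{kg_R}2-1=A\Big(\frac TD\Big)^\Delta,\qquad A=\frac{\psi_0}{\sin\psi_0}\,e^{-\psi_0\cot\psi_0}, \tag{24}$$

with relative error $O(\ln k/k)$ in $A$. Inserting this in the expressions of Ref. [4] for $S=1/2$ gives

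$$C_{\rm imp}=\frac{12\pi^2A^2}{k^3}\Big(\frac TD\Big)^{2\Delta},\qquad T\chi_{\rm imp}=\frac{A^2}4\Big(\frac TD\Big)^{2\Delta}. \tag{25}$$

As $\psi_0\to0$, $A$ tends to $1/e$. This is the value given by Gan's solution for $1/k\ll g\ll k^{-1/2}$, so the two solutions join. At finite $J$ they differ. For $\psi_0=\pi/2$, both amplitudes in (25) are larger by $(\pi e/2)^2\approx18$.

## VIII. Field Dependent Magnetization

At $T\to0$ and $S=1/2$, both $\kappa$ and $\mu$ are large, and (20) is given by the two-turning-point WKB formula:

$$\ln Z=\int_{-y_0}^{y_0}\sqrt{\mu^2-\kappa^2e^{y^2}}\,dy,\qquad y_0^2=2\ln\frac\mu\kappa\equiv\ell .$$

For $\ell<0$ the turning points are imaginary, and the formula continues analytically to over-barrier reflection. Taking $M=T\partial_h\ln Z$, we find

$$M(h)=\frac1\pi\sqrt{\frac k2}\int_0^1d\tau\,\Big[\frac{\ell}{1-e^{-\ell(1-\tau^2)}}\Big]^{1/2}, \tag{26}$$

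$$\ell=2\ln\frac h{h_*},\qquad h_*=2\pi\sqrt{2/k}\;T_* .$$

At $h=h_*$ the moment is $\sqrt{k/8}$.

For $\ell\gg1$, (26) gives $\sqrt{k\ell/2}/\pi$. This is the classical moment $k\psi/2\pi$ with $k\psi^2/4=\ln(h/h_*)$. For $\ell\ll-1$ it gives $kg_R/4$ with $kg_R^2=1/\ln(h_*/h)$, which is the perturbative result.

## IX. Resistivity and Spin Relaxation

Above $T_*$ the electrons scatter from a classical moment, as in Ref. [8]. Averaging $e^{i\psi\vec\sigma\cdot\vec n}$ over $\vec n$ gives the elastic amplitude $\cos\psi$. The resistivity in units of the unitary limit is therefore $\sin^2[\psi(T)/2]$.

It decreases on cooling, from order one to order $1/k$ near $T_*$. It ends at the fixed point value $3\pi^2/4k^2$ for $S=1/2$ [4].

The kernel (14) also gives the spin dynamics. At $h=0$,

$$1-\langle\vec n(\tau)\cdot\vec n(0)\rangle=\frac{\langle|b(\tau)-b(0)|^2\rangle}S=\frac4k\,\mathrm{Re}\frac1w\;\ln\sin(\pi T\tau)+\text{const}.$$

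In real time this grows linearly for $t\gg1/T$, so $\vec n$ diffuses on the sphere. The relaxation rate is

$$\Gamma=\frac{4\pi T\sin^2\psi}{k|w(\psi)|^2}. \tag{27}$$

Just above the crossover this equals $\pi T/\ln(T/T_*)$. Just below it, the Korringa rate $\pi kg_R^2T$ equals $\pi T/\ln(T_*/T)$. Thus $\Gamma/T$ is of order $1/k$ far from $T_*$ and rises as $T_*$ is approached from either side.

## X. Discussion

The $1/k$ expansion of Ref. [4] describes the last of three regimes. At fixed $J$ it sets in only below a temperature exponentially small in $k$. Its exponents are unchanged, while its amplitudes depend on $J$ through (24).

The running phase shift and the form of (13), (14) and (21) are known from the theory with $S\propto k$ [6–8]. We have shown that they hold for any fixed spin. That semiclassical theory fails at $T_*$ when $S$ is fixed. To our knowledge, the following results are new:

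- the scale (3) with its prefactor;
- the crossover function (4) for $S>0$, with its consequences (20) and (26);
- the amplitudes (24) and (25).

The regime above $T_*$ and the exponent $kF(\psi_0)$ follow from the loop expansion alone. The prefactor in (3) and the function (4) also rely on the representation (17). They pass independent checks on both sides: against (12) and appendix B above $T_*$, and against Gan's diagrams below it.

We have not obtained real-frequency response functions inside the window $T\sim T_*$, where neither expansion applies.

## Appendix A: Field Derivative of the Kernel

At $T=h=0$ we have $G_+(i\omega)=G(i\omega)$ and $G_-(i\omega)=-G(-i\omega)$. Both jump by $-2\pi i\rho_1$ at $\omega=0$, where $\rho_1=\rho\cos^2(\psi_0/2)$. The field shifts their arguments, so

$$\partial_hG_\sigma=\frac\sigma2\big[-i\partial_\omega G_\sigma+2\pi\rho_1\delta(\omega)\big].$$

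Inserting this in the definitions of $m$ and $\chi$ and integrating by parts gives

$$\partial_hm=\rho_1/2,\qquad\partial_h\chi=-i\partial_\nu\chi+\rho_1G(i\nu).$$

Therefore

$$r=-i\partial_\nu\ln R+\frac{\rho_1}2\Big[\frac{1-2vG(i\nu)}{m-v\chi(\nu)}-\frac1m\Big].$$

The Cauchy–Schwarz inequality gives $|\chi(\nu)|<\chi(0)$ for $\nu\neq0$. So $\mathrm{Re}\,R>0$, which also shows that the saddle point is stable.

The phase of $R$ runs from $\arg w$ at $\nu=0^+$ to zero at infinity. The real part of the first term of $r$ thus integrates to $-\arg w$. The real part of the second term behaves as $a/\nu$ at small $\nu$. It decays as $\nu^{-2}$ at large $\nu$, because $G\simeq1/i\nu$ and $\chi\simeq2m/i\nu$. This establishes (10) and (11).

## Appendix B: Strong Coupling

Let $\eta=\pi-\psi_0\simeq2/\pi\rho v\ll1$. For $\nu\gg D$ we have $G\simeq1/(i\nu+v)$, $m\simeq1/2$ and $\chi\simeq1/(2v+i\nu)$.

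The real part in (11) is then $4v^2/(v^2+\nu^2)$. With $a\simeq\eta^2/\pi$ and $\rho_1\simeq\rho\eta^2/4$, this gives $\ln\Lambda\simeq\pi/2\eta$. Also $\arg w\simeq\pi/2$ and $F\simeq\pi/2\eta$. The terms of order $1/\eta$ in (3) add up to

$$\ln T_*\simeq-\frac{\pi k}{2\eta}+\frac{\pi S-\pi/2}\eta+\frac\pi{2\eta}=-\frac{\pi(k/2-S)}\eta .$$

This can be found directly. At $J=\infty$ the impurity site holds $k$ electrons of total spin $k/2$, and the composite has spin $S'=k/2-S$. Adding or removing one electron costs $v$, apart from processes of relative weight $O(k^{-2})$.

Let $V$ be the hopping to the next orbital and $\rho'$ its density of states, so that $\pi\rho'V^2=1/\pi\rho$. Second order perturbation theory gives an antiferromagnetic coupling $g'$ with $g'S'/2=\rho'V^2/v$. Hence $g'=\eta/\pi S'$.

The Kondo scale $e^{-1/g'}$ agrees with the expression above, including the term of order $k^0$. This checks both the prefactor in (3) and the value of $S'$ in (15).

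## References

[1] P. Nozières and A. Blandin, J. Physique **41**, 193 (1980).

[2] N. Andrei and C. Destri, Phys. Rev. Lett. **52**, 364 (1984); A. M. Tsvelick and P. B. Wiegmann, J. Stat. Phys. **38**, 125 (1985).

[3] I. Affleck and A. W. W. Ludwig, Nucl. Phys. B **360**, 641 (1991).

[4] J. Gan, *On the multichannel Kondo model*, arXiv:cond-mat/9309045.

[5] V. Barzykin and I. Affleck, Phys. Rev. B **57**, 432 (1998).

[6] C. Bachas and M. R. Gaberdiel, JHEP **11** (2004) 065.

[7] H. Hu and Q. Si, arXiv:2207.08744.

[8] A. Krishnan and M. A. Metlitski, arXiv:2408.12650.

[9] S. L. Lukyanov and A. B. Zamolodchikov, arXiv:hep-th/0306188, section 6.

[10] S. L. Lukyanov and A. B. Zamolodchikov, arXiv:1208.5259, section 2.

[11] D. Gaiotto, J. H. Lee and J. Wu, JHEP **04** (2021) 268; D. Gaiotto, J. H. Lee, B. Vicedo and J. Wu, JHEP **01** (2022) 175.

[12] S. L. Lukyanov, arXiv:hep-th/0606155.

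[13] M. Beccaria, S. Giombi and A. A. Tseytlin, arXiv:2202.00028; G. Cuomo, Z. Komargodski, M. Mezei and A. Raviv-Moshe, arXiv:2202.00040; A. Nahum, arXiv:2202.08431; M. Weber and M. Vojta, arXiv:2203.02518.
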